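# Markov's problem on connected group topologies: pre-Hilbert topologies on abelian groups and a nilpotent counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dikranjan and Shakhmatov proved that an abelian group admits a connected Hausdorff group topology if all its proper unconditionally closed subgroups have index at least $\mathfrak c$. They asked whether the topology can be pathwise connected, and whether their theorem extends to nilpotent groups. We prove that every such non-trivial abelian group $G$ has an invariant metric making it homeomorphic to the real inner product space $\ell_2^f(|G|)$. We also determine all possible weights of absolute retract group topologies on $G$. Finally, we show that Markov's conjecture fails for torsion-free nilpotent groups of class two.

## 1. Introduction

All group topologies are Hausdorff. A subset of a group is *unconditionally closed* if it is closed in every group topology. A group is an *$M$-group* if all its proper unconditionally closed subgroups have index at least $\mathfrak c$.

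A proper closed subgroup of a connected group has index at least $\mathfrak c$, because its coset space is a connected Tychonoff space with more than one point. So every group admitting a connected group topology is an $M$-group. Markov asked whether the converse holds.

### Previously known results

Pestov and Remus found non-abelian counterexamples; see [3, §1]. The best positive results for abelian groups are the following.

* **Kirku** (see [3, Theorem 1.6 and Corollary 1.7]). Every abelian $M$-group of finite exponent admits a pathwise connected, locally pathwise connected group topology.
* **Dikranjan and Shakhmatov** [3, Theorem 1.9 and Corollary 1.10]. Every abelian $M$-group admits a dp-connected, locally dp-connected group topology. Here *dp-connected* means having a dense pathwise connected subspace.

The topology constructed in [3] for groups of infinite exponent is not metrizable. That paper ends with two questions:

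* Does every abelian $M$-group admit a pathwise connected (and locally pathwise connected) group topology? [3, Question 8.1]
* Does the main theorem extend to nilpotent groups? [3, Question 8.2]

To my knowledge both have remained open. We answer the first positively, in a much stronger form, and the second negatively.

### New results

Let $\ell_2^f(\kappa)$ be the linear span of the standard orthonormal basis of the real Hilbert space $\ell_2(\kappa)$. An *AR* is an absolute retract for metrizable spaces. Every AR is contractible.

**Theorem A.** *Every non-trivial abelian $M$-group $G$ has an invariant metric in which $G$ is homeomorphic to $\ell_2^f(|G|)$, and in which all open balls and their closures are ARs.*

Thus one topological space serves all abelian $M$-groups of a given cardinality.

**Corollary.** *For an abelian group $G$ the following are equivalent.*

1. *$G$ is an $M$-group.*
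2. *$G$ admits a connected group topology.*
3. *$G$ admits a metrizable, pathwise connected, locally pathwise connected group topology.*
4. *$G$ admits a group topology in which it is homeomorphic to a real inner product space.*

**Theorem B.** *Let $G$ be a non-trivial abelian $M$-group and $\lambda$ an infinite cardinal. The following are equivalent.*

1. *$G$ has an invariant metric of weight $\lambda$ in which $G$, all open balls, and their closures are ARs.*
2. *$\lambda\le |G|\le\lambda^\omega$.*

*In particular, every abelian $M$-group of cardinality $\mathfrak c$ admits a separable metrizable, contractible, locally contractible group topology.*

**Theorem C.** *There is a torsion-free nilpotent $M$-group of class two that admits no connected group topology. Indeed, in every group topology it has a proper closed normal subgroup of at most countable index. For every odd prime $p$ there is also such an $M$-group of class two and exponent $p$.*

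Completeness cannot be required in Theorems A and B. By Dudley's theorem [4], the only completely metrizable group topology on a free abelian group is the discrete one, and the free abelian group of rank $\mathfrak c$ is an $M$-group.

### Method and credit

As in [3], we give $G$ a topology in which a Hartman–Mycielski group [6] is dense. We use the algebraic structure results of [3] and a device for extending monomorphisms from [2, Lemma 8.1]. The new embedding is into a *metric* group of step functions, with enough control to identify its image through Koshino's characterization of $\ell_2^f(\kappa)$ [7].

Proposition 2.1 is proved by Dugundji's method [5]. It is close to known results on spaces of step functions and measurable functions, due to Telejko and Radul–Repovš (see [10]) and to Niemiec [9]. We prove the exact form we need.

We write $\mathbb N=\{1,2,\dots\}$, and $A^{(\kappa)}$ for the direct sum of $\kappa$ copies of $A$. An abelian group is *bounded* if it has finite exponent.

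## 2. Groups of step functions

A *norm* on an abelian group $K$ is a function $|\cdot|:K\to[0,1]$ that vanishes exactly at $0$ and satisfies $|-x|=|x|$ and $|x+y|\le|x|+|y|$. It defines the invariant metric $|x-y|$. Note that our norms are bounded by $1$.

Let $\mathsf{HM}(K)$ be the group of functions $f:[0,1)\to K$ that are constant on the pieces of some finite partition into intervals $[s,t)$. Give it the norm
$$\|f\|=\int_0^1|f(t)|\,dt .$$
Let $j(f)$ be the number of jumps of $f$. For $a\in K$ and $s\in[0,1]$, let $a\mathbf 1_s$ be the function equal to $a$ on $[0,s)$ and to $0$ elsewhere. It depends continuously on $s$. Algebraically,
$$\mathsf{HM}(K)=\bigoplus_{0<s\le1}K\mathbf 1_s\cong K^{(\mathfrak c)}.\tag{1}$$

The constant functions form an isometric copy of $K$. The functions with rational jump points and values in a given dense subset of $K$ are dense in $\mathsf{HM}(K)$. Hence $\mathsf{HM}(K)$ has the same weight as $K$ when that weight is infinite. Also, $\mathsf{HM}(D)$ is dense in $\mathsf{HM}(K)$ for every dense subgroup $D\le K$.

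**Proposition 2.1.** *Let $D$ be a dense subgroup of a normed abelian group $K$, and let $\mathsf{HM}(D)\subseteq X\subseteq\mathsf{HM}(K)$. Let $U$ be an open ball of $X$ and $\overline U$ its closure in $X$. Let $A$ be a non-empty closed subset of a metric space $(Y,d)$. Then every continuous $f:A\to\overline U$ has a continuous extension $\tilde f:Y\to\overline U$ with*
$$\tilde f(Y\setminus A)\subseteq U\cap\mathsf{HM}(D).$$
*Consequently $U$, $\overline U$ and $X$ are ARs.*

*Proof.* Write $U=\{x\in X:\|x-c\|<r\}$ and $\delta(y)=d(y,A)$.

By paracompactness there are a locally finite partition of unity $(\varphi_\alpha)$ on $Y\setminus A$ and points $y_\alpha\in Y\setminus A$ such that $\varphi_\alpha(y)>0$ implies $d(y,y_\alpha)<\delta(y_\alpha)/2$. Choose $a_\alpha\in A$ and $h_\alpha\in U\cap\mathsf{HM}(D)$ with
$$d(y_\alpha,a_\alpha)<2\delta(y_\alpha),\qquad \|h_\alpha-f(a_\alpha)\|<\delta(y_\alpha).$$
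If $\varphi_\alpha(y)>0$, then $\delta(y_\alpha)\le2\delta(y)$ and $d(y,a_\alpha)\le5\delta(y)$. Hence, for such $\alpha$ and every $a\in A$,
$$d(a,a_\alpha)\le6\,d(a,y),\qquad \|h_\alpha-f(a_\alpha)\|\le2\,d(a,y).\tag{2}$$

*Definition of the extension.* Order the indices linearly. For $y\in Y\setminus A$, the intervals
$$I_\alpha(y)=\Big[\sum_{\beta<\alpha}\varphi_\beta(y),\ \sum_{\beta\le\alpha}\varphi_\beta(y)\Big)$$
partition $[0,1)$, and only finitely many are non-empty. Define continuous real functions on $Y\setminus A$ by
$$m(y)=\sum_\alpha\varphi_\alpha(y)j(h_\alpha),\qquad
\eta(y)=\min\Big\{\delta(y),\ r-\sum_\alpha\varphi_\alpha(y)\|h_\alpha-c\|\Big\}>0,$$
$$n(y)=\frac{m(y)+j(c)+2}{\eta(y)} .$$
Let $E_\alpha(y)$ be the set of $t\in[0,1)$ for which the fractional part of $n(y)t$ lies in $I_\alpha(y)$. Put
$$\tilde f(y)(t)=h_\alpha(t)\qquad\text{for }t\in E_\alpha(y).$$
Then $\tilde f(y)\in\mathsf{HM}(D)$. On $A$ put $\tilde f=f$.

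Near any point of $Y\setminus A$, only finitely many $\alpha$ occur and $n$ is bounded. There each $E_\alpha(y)$ is a union of boundedly many intervals whose endpoints depend continuously on $y$. Since the norm is bounded, $\tilde f$ is continuous on $Y\setminus A$.

*An estimate.* For every $g\in\mathsf{HM}(K)$ and $y\in Y\setminus A$,
$$\|\tilde f(y)-g\|\le\sum_\alpha\varphi_\alpha(y)\|h_\alpha-g\|+\frac{m(y)+j(g)+1}{n(y)}.\tag{3}$$
To see this, cut $[0,1)$ at the multiples of $1/n(y)$ into cells. At most one cell is shorter than $1/n(y)$. Fix $\alpha$ and put $u(t)=|h_\alpha(t)-g(t)|$. On a full-length cell $C$ where $u$ is constant,
$$\int_{C\cap E_\alpha(y)}u=\varphi_\alpha(y)\int_Cu .$$
There are at most $j(h_\alpha)+j(g)+1$ other cells. Each contributes at most $\varphi_\alpha(y)/n(y)$ to $\int_{E_\alpha(y)}u$. Summing over cells and over $\alpha$ gives (3).

*Conclusion.* With $g=c$, the last term of (3) is less than $\eta(y)$, so $\tilde f(y)\in U$.

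With $g=f(a)$, where $a\in A$, the last term is at most $(1+j(f(a)))\delta(y)$. So (2) and (3) give
$$\|\tilde f(y)-f(a)\|\le\big(3+j(f(a))\big)d(a,y)+\sup\{\|f(a')-f(a)\|:a'\in A,\ d(a,a')\le6d(a,y)\}.$$
This tends to $0$ as $y\to a$. Hence $\tilde f$ is continuous on $Y$.

If $f(A)\subseteq U$, then $\tilde f(Y)\subseteq U$. Thus both $U$ and $\overline U$ are absolute extensors for metrizable spaces, hence ARs. Finally, $X$ is itself an open ball of radius $2$. ∎

**Corollary 2.2.** *For $X$ as above and every continuous $\varepsilon:X\to(0,1]$, there is a continuous $p:X\to\mathsf{HM}(D)$ with $\|p(x)-x\|<\varepsilon(x)$ for all $x$.*

*Proof.* Proposition 2.1 gives a continuous $h:X\times[0,1]\to X$ with $h(x,0)=x$ and $h(X\times(0,1])\subseteq\mathsf{HM}(D)$. By continuity there are an open cover $(O_\beta)$ of $X$ and numbers $t_\beta\in(0,1]$ such that $\|h(x,t)-x\|<\varepsilon(x)$ whenever $x\in O_\beta$ and $t\le t_\beta$. Take a subordinate locally finite partition of unity $(\psi_\beta)$, and put $p(x)=h\big(x,\sum_\beta\psi_\beta(x)t_\beta\big)$. ∎

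## 3. Recognizing $\ell_2^f(\kappa)$

In this section all maps are continuous. Given an open cover $\mathcal U$ of $X$, two maps into $X$ are *$\mathcal U$-close* if their values at each point lie in a common member of $\mathcal U$.

A closed set $C\subseteq X$ is a *$Z$-set* if for every open cover $\mathcal U$ there is a map $h:X\to X$, $\mathcal U$-close to the identity, with $h(X)\cap C=\emptyset$. It is a *strong $Z$-set* if one can even have $\overline{h(X)}\cap C=\emptyset$. A *$Z$-embedding* is an embedding onto a $Z$-set.

We use the AR case of Koshino's characterization of $\ell_2^f(\kappa)$-manifolds [7]. It is applied in this form in [8].

**Theorem 3.1 (Koshino).** *Let $\kappa$ be infinite. An AR $X$ of weight $\kappa$ is homeomorphic to $\ell_2^f(\kappa)$ if the following hold.*

* **(K1)** *$X$ is a countable union of closed, locally compact, finite-dimensional subspaces.*
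* **(K2)** *Every finite-dimensional compact subset of $X$ is a strong $Z$-set.*
* **(K3)** *For every $n\ge0$, every open cover $\mathcal U$, and all maps $f_\gamma:[0,1]^n\to X$ $(\gamma<\kappa)$, there are maps $g_\gamma$, $\mathcal U$-close to $f_\gamma$, whose images form a discrete family in $X$.*
* **(K4)** *Let $Q$ be a finite-dimensional compact metrizable space, $Q_0\subseteq Q$ closed, and $f:Q\to X$ a map whose restriction to $Q_0$ is a $Z$-embedding. For every open cover $\mathcal U$ there is a $Z$-embedding $g:Q\to X$ that is $\mathcal U$-close to $f$ and equals $f$ on $Q_0$.*

**Proposition 3.2.** *Let $K=\bigoplus_{i\in\Lambda}K_i$ be a normed abelian group, where each $K_i$ is countable and $\kappa=|\Lambda|$ is uncountable. Let $D_i$ be a dense subgroup of $K_i$, put $D=\bigoplus_iD_i$, and let $X$ be a subgroup with $\mathsf{HM}(D)\le X\le\mathsf{HM}(K)$. For finite $F\subseteq\Lambda$ put*
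$$K_F=\bigoplus_{i\in F}K_i,\qquad D_F=\bigoplus_{i\in F}D_i,\qquad X_F=X\cap\mathsf{HM}(K_F).$$
*Suppose that:*

* **(a)** *$|x_i|\le|x|$ for every $x\in K$ and each of its components $x_i\in K_i$;*
* **(b)** *each $D_i$ contains an element $d_i$ with $|d_i|\ge1/4$;*
* **(c)** *$X_F/\mathsf{HM}(D_F)$ is countable for every finite $F$.*

*Then $X$ is homeomorphic to $\ell_2^f(\kappa)$.*

*Proof.* Since $D$ is dense in $K$, the space $X$ is an AR by Proposition 2.1. Its weight is $\kappa$, because $|K|=\kappa$ and the constants $d_i$ are at mutual distances at least $1/4$.

Every $x\in X$ has components $x_i\in\mathsf{HM}(K_i)$ with $\|x_i\|\le\|x\|$. The set $\operatorname{supp}x=\{i:x_i\ne0\}$ is finite. For compact $C\subseteq X$, the set $\operatorname{supp}C=\bigcup_{x\in C}\operatorname{supp}x$ is countable, since $C$ is separable and each map $x\mapsto x_i$ is continuous.

**Proof of (K1).** By (1), $\mathsf{HM}(D_F)$ is the union of $\{0\}$ and the countably many sets
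$$\{a_1\mathbf 1_{s_1}+\dots+a_l\mathbf 1_{s_l}:\ s_1\in J_1,\dots,s_l\in J_l\}.$$
Here $a_1,\dots,a_l\in D_F\setminus\{0\}$, and $J_1,\dots,J_l\subseteq(0,1]$ are disjoint compact intervals with rational endpoints. Each such set is a continuous injective image of a cube. By (c), we can therefore write $X_F=\bigcup_{k\in\mathbb N}C_{F,k}$, where $C_{F,k}$ is compact, possibly empty, and of dimension at most $k$.

For $n\ge0$ and $m,k\in\mathbb N$ put
$$Z_{n,m,k}=\bigcup_{|F|=n}\{x\in C_{F,k}:\ \|x_i\|\ge1/m\text{ for all }i\in F\}.$$
If $F\ne F'$ both have size $n$, there is $i\in F\setminus F'$. So the compact pieces of this union are at mutual distances at least $1/m$. Hence $Z_{n,m,k}$ is closed, locally compact, and of dimension at most $k$. These sets cover $X$, as one sees by taking $F=\operatorname{supp}x$.

**Preparation for (K2)–(K4).** Fix an open cover $\mathcal U$ and put
$$\varepsilon(x)=\tfrac12\sup_{O\in\mathcal U}\min\{1,\operatorname{dist}(x,X\setminus O)\},$$
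with $\operatorname{dist}(x,\emptyset)=\infty$. This function is positive and $\frac12$-Lipschitz. Moreover,
$$\|y-x\|\le\varepsilon(x)\ \Longrightarrow\ x,y\text{ lie in a common member of }\mathcal U\text{ and }\varepsilon(y)\le\tfrac32\varepsilon(x).\tag{4}$$
Consider the closed sets
$$S_i=\{y\in X:\|y_i\|\ge\varepsilon(y)/12\}\qquad(i\in\Lambda).$$
They form a locally finite family. Indeed, the open neighbourhood $\{y:\|y-x\|<\varepsilon(y)/12\}$ of $x$ misses $S_i$ whenever $i\notin\operatorname{supp}x$.

**Proof of (K2).** Let $C$ be compact and choose $i\notin\operatorname{supp}C$. Then $C\cap S_i=\emptyset$. By Corollary 2.2 take $p:X\to\mathsf{HM}(D)$ with $\|p(x)-x\|<\varepsilon(x)/2$.

Let $h(x)$ be the step function equal to $d_i$ on $[0,\varepsilon(x)/2)$ and to $p(x)$ elsewhere. Then $h:X\to\mathsf{HM}(D)$ is continuous and $\|h(x)-x\|\le\varepsilon(x)$. By (4), $h$ is $\mathcal U$-close to the identity, and
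$$\|h(x)_i\|\ge\varepsilon(x)/8\ge\varepsilon(h(x))/12 .$$
Thus $\overline{h(X)}\subseteq S_i$, which misses $C$.

**Proof of (K3).** Choose recursively distinct indices
$$i_\gamma\notin\bigcup_{\beta\le\gamma}\operatorname{supp}f_\beta([0,1]^n)\qquad(\gamma<\kappa).$$
This is possible because at most $|\gamma|+\omega<\kappa$ indices are excluded at stage $\gamma$. Put
$$g_\gamma(z)=f_\gamma(z)+d_{i_\gamma}\mathbf 1_{\varepsilon(f_\gamma(z))}.$$
By (4), $g_\gamma$ is $\mathcal U$-close to $f_\gamma$ and its image lies in $S_{i_\gamma}$. For $\beta<\gamma$, every value of $g_\beta$ has zero $i_\gamma$-component, so it lies outside $S_{i_\gamma}$. The images therefore form a locally finite family of pairwise disjoint compact sets. Such a family is discrete.

**Proof of (K4).** Embed $Q$ in some cube $[0,1]^n$. For $z=(z_1,\dots,z_n)\in Q$ put $z_0=1$. Choose distinct $i_0,\dots,i_n\notin\operatorname{supp}f(Q)$. Choose also a continuous $u:Q\to[0,1]$ with $u^{-1}(0)=Q_0$ and $(n+1)u\le\min_Q(\varepsilon\circ f)$. Put
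$$g(z)=f(z)+\sum_{k=0}^n d_{i_k}\mathbf 1_{z_ku(z)} .$$
Then $g=f$ on $Q_0$, and $g$ is $\mathcal U$-close to $f$ by (4).

Suppose $g(z)=g(z')$. Comparing components gives $u(z)=u(z')$ and $z_ku(z)=z'_ku(z')$ for all $k$. If $u(z)>0$, then $z=z'$. If $u(z)=0$, then $z,z'\in Q_0$ and $f(z)=f(z')$, so again $z=z'$. Thus $g$ is an embedding, and its image is a $Z$-set by (K2).

Theorem 3.1 now applies. ∎

## 4. Embedding abelian $M$-groups

### 4.1. Algebraic structure

An abelian group $H$ is *$w$-divisible* if $|mH|=|H|$ for all $m\in\mathbb N$. We quote four results from [3].

* **(S1)** [3, Propositions 1.4 and 1.5] An unbounded abelian $M$-group $G$ satisfies $|mG|\ge\mathfrak c$ for all $m\in\mathbb N$. In a non-trivial bounded $M$-group $\bigoplus_{p,k}\mathbb Z(p^k)^{(\alpha_{p,k})}$, for each prime $p$ that occurs, the largest occurring power of $p$ has multiplicity at least $\mathfrak c$.
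* **(S2)** [3, Lemma 4.4] If $|mG|\ge\mathfrak c$ for all $m\in\mathbb N$, then $G=B\oplus H$, where $B$ is bounded, $B\cong B^{(\mathfrak c^+)}$, and $H$ is $w$-divisible with $|H|\ge\mathfrak c$.
* **(S3)** [3, Lemma 4.5] A $w$-divisible group $H$ with $|H|\ge\mathfrak c$ has a $w$-divisible subgroup $H_0\cong H_0^{(\mathfrak c)}$ with $|H_0|=|H|$.
* **(S4)** [3, Corollary 3.7] An uncountable $w$-divisible group $H_0$ contains a direct sum of $|H_0|$ unbounded groups.

**Lemma 4.1.** *A non-trivial abelian $M$-group $G$ is isomorphic to $B\oplus H$, where $B$ is bounded (possibly zero), $B\cong B^{(\mathfrak c)}$, $\mu:=|H|\ge\mathfrak c$, and $H$ contains a copy of $\big(\bigoplus_{i<\mu}A_i\big)^{(\mathfrak c)}$. Here one of the following holds:*

* **(I)** *all $A_i$ are unbounded;*
* **(II)** *for some $n\ge2$, we have $nH=0$ and all $A_i=\mathbb Z(n)$.*

*Proof.* If $G$ is unbounded, apply (S1)–(S4) in turn to obtain (I).

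Suppose $G=\bigoplus\mathbb Z(p^k)^{(\alpha_{p,k})}$ has exponent $n$. Put
$$H=\bigoplus_{p,k}\mathbb Z(p^k)^{(\min\{\alpha_{p,k},\mathfrak c\})},\qquad B=\bigoplus_{\alpha_{p,k}>\mathfrak c}\mathbb Z(p^k)^{(\alpha_{p,k})}.$$
Then $G\cong B\oplus H$ and $B\cong B^{(\mathfrak c)}$. By (S1), $|H|=\mathfrak c$ and $H$ contains $\mathbb Z(n)^{(\mathfrak c)}$. This gives (II). ∎

Fix such a decomposition. Give $\mathbb T=\mathbb R/\mathbb Z$ the norm "distance to the nearest integer". Define a countable subgroup $R\le\mathbb T$ by
$$R=(\mathbb Q+\mathbb Q\sqrt2)/\mathbb Z\cong\mathbb Q/\mathbb Z\oplus\mathbb Q\quad\text{in case (I)},\qquad R=\tfrac1n\mathbb Z/\mathbb Z\quad\text{in case (II)}.$$
We work in the category of abelian groups in case (I), and of $\mathbb Z/n\mathbb Z$-modules in case (II). In either category two standard facts hold.

* Every direct sum of copies of $R$ is injective.
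* For infinite $\kappa$, every object of cardinality at most $\kappa$ embeds in $R^{(\kappa)}$.

In case (I) these follow from the theory of divisible groups. In case (II) they follow from Baer's criterion and from Prüfer's theorem that bounded groups are direct sums of cyclic groups.

### 4.2. Dense subgroups of sequence groups

For a normed group $P$, give $P^{\mathbb N}$ the norm $|x|=\sum_k2^{-k}|x(k)|$. The subgroup $P^{(\mathbb N)}$ of eventually zero sequences is dense.

**Lemma 4.2.** *For each $i<\mu$ there is a subgroup $D_i\le R^{(\mathbb N)}$ that is dense in $R^{\mathbb N}$ and embeds algebraically in $A_i^{(\mathbb N)}$. It contains an element of norm at least $1/4$.*

*Proof.* In case (II) take $D_i=R^{(\mathbb N)}$.

In case (I), for each $k\in\mathbb N$ choose $a_k\in A_i$ of order at least $k$, possibly infinite. Choose $r_k\in R$ of the same order. Every point of $\mathbb T$ is within $1/k$ of $\langle r_k\rangle$.

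Let $(y_k)$ list $R^{(\mathbb N)}$, with every element repeated infinitely often. Define $x_k\in R^{(\mathbb N)}$ as follows:

* for $l<k$, let $x_k(l)\in\langle r_k\rangle$ be within $1/k$ of $y_k(l)$;
* let $x_k(k)=r_k$;
* for $l>k$, let $x_k(l)=0$.

Then $|x_k-y_k|\le1/k+2^{1-k}$. So the subgroup $D_i$ generated by the $x_k$ is dense in $R^{\mathbb N}$.

All coordinates of $x_k$ lie in $\langle r_k\rangle$, so $x_k$ has the same order as $r_k$. In a relation $\sum_{k\le l}m_kx_k=0$, the $l$-th coordinate gives $m_lr_l=0$, hence $m_lx_l=0$. By downward induction all terms vanish. Therefore
$$D_i=\bigoplus_k\langle x_k\rangle\cong\bigoplus_k\langle a_k\rangle\le A_i^{(\mathbb N)}.$$

In both cases $R^{\mathbb N}$ contains a constant sequence of norm at least $1/3$. Density gives the last assertion. ∎

For an infinite cardinal $\nu$, put
$$P=R^{(\nu)}=\bigoplus_{i<\nu}R_i\ \text{ with the maximum norm},\qquad L=P^{\mathbb N},\qquad L_0=P^{(\mathbb N)}=\bigoplus_{i<\nu}R_i^{(\mathbb N)}.$$
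The space $L$ has weight $\nu$. Indeed, $L_0$ is dense and has cardinality $\nu$, and $L$ contains $\nu$ points at mutual distances at least $1/3$.

**Lemma 4.3.** *There is a subgroup $E\le L$ with $E\cong R^{(\nu^\omega)}$ and $E\cap L_0=0$.*

*Proof.* Index the $\nu$ summands of $P$ by the finite sequences of elements of $\nu$. Given a finitely supported family $(r_\beta)_{\beta\in\nu^{\mathbb N}}$ in $R$, define $x\in L$ by
$$x(k)=\sum_\beta\big(r_\beta\text{ placed in the summand indexed by }(\beta(1),\dots,\beta(k))\big).$$
This is a homomorphism $R^{(\nu^\omega)}\to L$. Finitely many distinct sequences $\beta$ have distinct initial segments of length $k$ for all large $k$. So a non-zero family gives $x(k)\ne0$ for all large $k$. Let $E$ be the image. ∎

### 4.3. The embedding

Let $\omega\le\nu\le\mu$. Place the group $D_i$ of Lemma 4.2 in $R_i^{(\mathbb N)}$, and put $D'=\bigoplus_{i<\nu}D_i$. This group is dense in $L_0$, hence in $L$.

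By (1) and Lemma 4.2, $\mathsf{HM}(D')$ embeds algebraically in
$$\Big(\bigoplus_{i<\nu}A_i^{(\mathbb N)}\Big)^{(\mathfrak c)}\cong\Big(\bigoplus_{i<\nu}A_i\Big)^{(\mathfrak c)},$$
and hence in $H$. Fix a subgroup $S\le H$ and an isomorphism $S\to\mathsf{HM}(D')$. The group $\mathsf{HM}(L_0)$ is a direct sum of copies of $R$, so it is injective. The isomorphism therefore extends to a homomorphism
$$\varphi:H\to\mathsf{HM}(L_0).$$

Now let $E\le L$ be any subgroup such that
$$E\cap L_0=0\quad\text{and}\quad E\text{ contains a copy of }R^{(\mu)}.\tag{5}$$
Then $H/S$ embeds in $E$, so there is a homomorphism $\psi:H\to E$ with kernel $S$. Regarding $\psi(h)$ as a constant step function, define
$$\theta:H\to\mathsf{HM}(L),\qquad\theta(h)=\varphi(h)+\psi(h).$$
If $\theta(h)=0$, then $\psi(h)\in E\cap L_0=0$. Hence $h\in S$ and $\varphi(h)=0$, so $h=0$. Thus $\theta$ is injective. Also $\theta(S)=\mathsf{HM}(D')$.

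Finally, give $B$ any norm and $B\oplus L$ the maximum norm. Put
$$D=B\oplus D',\qquad X=\mathsf{HM}(B)\oplus\theta(H).$$
Since $\mathsf{HM}(B)\cong B^{(\mathfrak c)}\cong B$, we have
$$G\cong X,\qquad \mathsf{HM}(D)\le X\le\mathsf{HM}(B\oplus L),\qquad D\text{ is dense in }B\oplus L.\tag{6}$$
By Proposition 2.1, $X$, its open balls, and their closures are ARs. It remains to choose $\nu$, $E$, and the norm on $B$.

## 5. Proofs of Theorems A and B

**Proof of Theorem A.** Take $\nu=\mu$. Let $E\cong P$ be the group of constant sequences in $L$, which satisfies (5). Give every non-zero element of $B$ norm $1$. We check the hypotheses of Proposition 3.2.

Write $B=\bigoplus_{j\in J}K_j$ with each $K_j$ non-trivial finite cyclic, and put $D_j=K_j$. For $i<\mu$, let $K_i$ be the countable group of eventually constant sequences in $R_i$. Then $D_i$ is dense in $K_i$, and $L_0+E=\bigoplus_{i<\mu}K_i$.

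Put $\Lambda=J\sqcup\mu$ and
$$K=\bigoplus_{i\in\Lambda}K_i=B\oplus(L_0+E).$$
Then $|\Lambda|=|G|$ is uncountable and $\mathsf{HM}(D)\le X\le\mathsf{HM}(K)$. Condition (a) follows from the definitions of the norms. Condition (b) is clear for indices in $J$ and follows from Lemma 4.2 for the others.

For (c), consider the homomorphism
$$X\to E\cong P,\qquad y+\theta(h)\mapsto\psi(h)\qquad(y\in\mathsf{HM}(B),\ h\in H).$$
Its kernel is $\mathsf{HM}(B)\oplus\theta(S)=\mathsf{HM}(D)$. Its value at $x$ is the eventual value of the sequence that forms the $L$-component of $x(0)$. So it maps $X_F$ into the countable group $\bigoplus_{i\in F\cap\mu}R_i$. Its kernel on $X_F$ is $\mathsf{HM}(D)\cap\mathsf{HM}(K_F)=\mathsf{HM}(D_F)$. This proves (c).

Hence $X$ is homeomorphic to $\ell_2^f(|G|)$. Transfer its metric to $G$ by (6). ∎

The Corollary follows at once. The trivial group is homeomorphic to the zero space.

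**Proof of Theorem B.** Every metric space of infinite weight $\lambda$ has cardinality between $\lambda$ and $\lambda^\omega$. So statement 1 implies statement 2.

Conversely, assume $\lambda\le|G|\le\lambda^\omega$. Put $\nu=\min\{\lambda,\mu\}$. Then $\mu\le\nu^\omega$, so Lemma 4.3 supplies a subgroup $E$ satisfying (5). If $B=0$, then $\nu=\lambda$, and $B\oplus L$ has weight $\lambda$.

If $B\ne0$, put $\rho=\min\{\lambda,|B|\}$. Then $\omega\le\rho\le|B|\le\rho^\omega$. Since $B$ is a direct sum of finite cyclic groups, we can write $B=B_0\oplus B_1$ with $|B_0|=\rho$.

Let $m$ be the exponent of $B$. The group $B_1$ embeds in $\mathbb Z(m)^{(\rho^\omega)}$. By Lemma 4.3, applied with $\mathbb Z(m)$ and $\rho$ in place of $R$ and $\nu$, it therefore embeds in a normed group of weight $\rho$. Give $B_1$ the induced norm, $B_0$ the discrete norm, and $B$ their maximum. Then $B$ has weight $\rho$, and $B\oplus L$ has weight
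$$\max\{\rho,\nu\}=\min\{\lambda,|G|\}=\lambda .$$

In both cases $X$ is dense in the metric space $\mathsf{HM}(B\oplus L)$ of weight $\lambda$. So $X$ has weight $\lambda$. Transfer its metric to $G$ by (6). ∎

## 6. A nilpotent counterexample

We prove Theorem C. Our group is generated by subgroups each of which is connected in some group topology on the whole group, which makes it an $M$-group. A counting argument then shows that no single group topology makes it connected.

### The group

Let $\mathbb F$ be $\mathbb Q$ or the field with $p$ elements, where $p$ is an odd prime. Give $\mathbb F$ the discrete norm and let $V=\mathsf{HM}(\mathbb F)$. This is an $\mathbb F$-vector space of cardinality $\mathfrak c$, and $\|v\|$ is the measure of $\{t:v(t)\ne0\}$. Let $e\in V$ be the constant function $1$.

Let $W=V\otimes_{\mathbb F}V$. The rule $(a\otimes b)(s,t)=a(s)b(t)$ identifies $W$ with a space of step functions on $[0,1)^2$. This identification is injective: if the $b_k$ are linearly independent and $\sum_k a_k(s)b_k=0$ for all $s$, then all $a_k=0$. Let $\|w\|$ be the area of the set where $w\ne0$. Then
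$$\|a\otimes b-a'\otimes b'\|\le\|a-a'\|+\|b-b'\|.$$
Hence $\Gamma=V\times V\times W$ is a Hausdorff topological group under the multiplication
$$(a,b,w)(a',b',w')=(a+a',\ b+b',\ w+w'+a\otimes b').$$
With $[x,y]=xyx^{-1}y^{-1}$, direct computation gives
$$[(a,b,w),(a',b',w')]=(0,0,\ a\otimes b'-a'\otimes b),\tag{7}$$
$$(a,b,w)^m=\Big(ma,\ mb,\ mw+\tbinom m2\,a\otimes b\Big).\tag{8}$$

Let $I$ be a set of cardinality $(2^{\mathfrak c})^+$. Let $G$ consist of all $x=(a_i,b_i,w_i)_{i\in I}\in\Gamma^I$ such that:

* $b_i=0$ and $w_i=0$ for all but finitely many $i$;
* there are $v\in V$ and a finitely supported $q\in\mathbb F^{(I)}$ with $a_i=v+q_ie$ for all $i$.

Then $G$ is a subgroup of $\Gamma^I$ of cardinality $(2^{\mathfrak c})^+$. By (7) it is nilpotent of class two. By (8) it is torsion-free if $\mathbb F=\mathbb Q$, and has exponent $p$ otherwise. We write $a_i(x)$ for the entry $a_i$ of $x$.

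### $G$ is an $M$-group

Let $G_0\le G$ be the subgroup of elements with $q=0$. It is pathwise connected in the topology inherited from $\Gamma^I$. To join the identity to $(v,b_i,w_i)_i$, multiply $v$ and each $b_i$ by the indicator of $[0,t)$, and each $w_i$ by the indicator of $[0,t)\times[0,1)$, for $0\le t\le1$.

Choose $u\in V\setminus\mathbb Fe$ and a linear functional $\ell:V\to\mathbb F$ with $\ell(e)=0$ and $\ell(u)=1$. For $r\in\mathbb F$ put
$$T_r(v)=v+r\ell(v)e.$$
This is a linear automorphism of $V$ with inverse $T_{-r}$. For $q\in\mathbb F^{(I)}$ define an automorphism of $\Gamma^I$ by
$$\alpha_q\big((a_i,b_i,w_i)_i\big)=\big(T_{q_i}a_i,\ b_i,\ (T_{q_i}\otimes\mathrm{id})w_i\big)_i .$$
Since $T_{q_i}(v+q_i'e)=v+(q_i'+q_i\ell(v))e$, both $\alpha_q$ and its inverse $\alpha_{-q}$ preserve $G$.

Let $N\le G$ be unconditionally closed and of index less than $\mathfrak c$. Automorphisms permute the group topologies on $G$, so $\alpha_q^{-1}(N)$ has the same two properties. Thus $\alpha_q^{-1}(N)\cap G_0$ is a closed subgroup of index less than $\mathfrak c$ in the connected group $G_0$. It must equal $G_0$. Hence
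$$\alpha_q(G_0)\subseteq N\qquad\text{for all }q\in\mathbb F^{(I)}.$$
In particular $G_0\subseteq N$. Taking $g=(u,0,0)_i\in G_0$, we also get
$$\alpha_q(g)g^{-1}=(q_ie,0,0)_i\in N .$$
Every element of $G$ is a product $(v,b_i,w_i)_i\cdot(q_ie,0,0)_i$ whose first factor lies in $G_0$. So $N=G$, and $G$ is an $M$-group.

### $G$ has no connected group topology

A *prenorm* on a group is a function $\pi\ge0$ with $\pi(1)=0$, $\pi(x^{-1})=\pi(x)$ and $\pi(xy)\le\pi(x)+\pi(y)$. In a Hausdorff topological group, for each $x\ne1$ there is a continuous prenorm with $\pi(x)>0$; see [1, §3.3]. A prenorm that is continuous at $1$ is continuous everywhere, since $|\pi(x)-\pi(y)|\le\pi(x^{-1}y)$.

Give $G$ an arbitrary group topology. For $i\in I$ and $v\in V$, let $z_i(v)\in G$ have $i$-th coordinate $(0,0,v\otimes e)$ and all other coordinates trivial. The map $z_i:V\to G$ is an injective homomorphism. Let $y_i\in G$ have $i$-th coordinate $(0,e,0)$ and all other coordinates trivial. By (7),
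$$[x,y_i]=z_i(a_i(x))\qquad(x\in G).\tag{9}$$

For each $i$ choose a continuous prenorm $\pi_i$ on $G$ with $\pi_i(z_i(e))>0$. There are only $2^{\mathfrak c}$ functions $V\to\mathbb R$, and $|I|>2^{\mathfrak c}$. So there are $i\ne j$ with
$$\pi_i\circ z_i=\pi_j\circ z_j=:\rho .$$
This $\rho$ is a prenorm on the additive group $V$, and $\rho(e)>0$.

By the definition of $G$, the equation
$$a_i(x)-a_j(x)=\chi(x)e$$
defines a surjective homomorphism $\chi:G\to\mathbb F$. Hence $\sigma(x)=\rho(\chi(x)e)$ is a prenorm on $G$. By (9),
$$\sigma(x)\le\rho(a_i(x))+\rho(a_j(x))=\pi_i([x,y_i])+\pi_j([x,y_j]).$$
The right-hand side is continuous and vanishes at $1$. So $\sigma$ is continuous.

Therefore $\sigma^{-1}(0)$ is a closed subgroup of $G$. It contains $\ker\chi$, so it is normal and has at most countable index. It is proper, because $\sigma(x)=\rho(e)>0$ when $\chi(x)=1$. Hence $G$ is not connected. This proves Theorem C. ∎

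The examples have cardinality $(2^{\mathfrak c})^+$. I do not know whether there is a nilpotent counterexample of cardinality $\mathfrak c$.

## References

Statement numbers in [2] and [3] refer to the arXiv versions.

1. A. Arhangel'skii and M. Tkachenko, *Topological Groups and Related Structures*, Atlantis Press and World Scientific, 2008.
2. D. Dikranjan and D. Shakhmatov, *Final solution of Protasov–Comfort's problem on minimally almost periodic group topologies*, arXiv:1410.3313.
3. D. Dikranjan and D. Shakhmatov, *A complete solution of Markov's problem on connected group topologies*, Adv. Math. 286 (2016), 286–307; arXiv:1509.06660.
4. R. M. Dudley, *Continuity of homomorphisms*, Duke Math. J. 28 (1961), 587–594.
5. J. Dugundji, *An extension of Tietze's theorem*, Pacific J. Math. 1 (1951), 353–367.
6. S. Hartman and J. Mycielski, *On the imbedding of topological groups into connected topological groups*, Colloq. Math. 5 (1958), 167–169.
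7. K. Koshino, *Characterizing non-separable sigma-locally compact infinite-dimensional manifolds and its applications*, J. Math. Soc. Japan 66 (2014), 1155–1189.
8. K. Koshino, *Topological structures of hyperspaces of finite sets in non-separable metrizable spaces*, arXiv:1508.07788.
9. P. Niemiec, *Spaces of measurable functions*, arXiv:1107.1495.
10. T. Radul and D. Repovš, *On topological properties of the Hartman–Mycielski functor*, arXiv:math/0512322.
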